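\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Hp}{\mathbb{H}}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Bilipschitz extension from a line by Cauchy's~formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kovalev proved that a bilipschitz embedding of the line into the plane extends to the whole plane
with linear growth of both constants. We give a simpler proof, which uses no harmonic measure
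and lowers his factors $2000$ and $120$ to $6$ and $55$.
\end{abstract}

\maketitle

\section{Introduction}

Given $0<\ell\le L<\infty$ and $X\subset\C$, call $f\colon X\to\C$ an \emph{$(L,\ell)$-bilipschitz embedding} when
\begin{equation}\label{def}
\ell\abs{a-b}\le\abs{f(a)-f(b)}\le L\abs{a-b},\qquad a,b\in X,
\end{equation}
and an \emph{automorphism} of $\C$ when, moreover, $X=f(X)=\C$. Tukia~\cite{Tu,Tu2} showed that bilipschitz
embeddings of a circle or a line extend to bilipschitz automorphisms; see also~\cite{JK}.
Daneri and Pratelli~\cite{DP} found an extension from a closed curve with constants of fourth degree,
and asked about linear bounds. For the line these were obtained by Kovalev~\cite[Theorem~1.2]{Ko12}.

\begin{theorem}[Kovalev]\label{old}
Every $(L,\ell)$-bilipschitz embedding of $\R$ into $\C$ is the restriction of a
$(2000L,\ell/120)$-bilipschitz automorphism of $\C$.
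\end{theorem}

He later adapted the method to the circle~\cite{Ko18,Ko19}. To our knowledge, the argument of~\cite{Ko12}
has remained the only proof of Theorem~\ref{old}. The purpose of this note is to give a simpler one, which
also yields smaller constants.

\begin{theorem}\label{main}
Every $(L,\ell)$-bilipschitz embedding $f\colon\R\to\C$ is the restriction of a
$(6L,\ell/55)$-bilipschitz automorphism $F$ of $\C$.
\end{theorem}

We keep the scheme of Tukia~\cite{Tu2} and Kovalev~\cite{Ko12}. On each side of the line
$F=\Phi\circ\Psi^{-1}$, where $\Phi$ is a Riemann map and $\Psi$ extends the homeomorphism
$\psi=f^{-1}\circ\Phi$ of $\R$ to the halfplane. In~\cite{Ko12}, $\Psi$ is the Beurling--Ahlfors
extension~\cite{BA}. To compare $D\Psi$ with $\Phi'$ one then has to control the images of four boundary
arcs, and this takes two harmonic measure estimates derived from the Beurling--Nevanlinna projection theorem.

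We instead average $\psi(x+ty)$ against the kernel $(1+it)/(1+t^2)^3$. The matrix $D\Psi$ is then symmetric, and its
quadratic form at $(p,q)$ is an integral of $(p+qt)^2/(1+t^2)^3$. This function is the modulus of a rational
function with just one pole in the upper halfplane, so Cauchy's formula bounds the form from below.
The upper bound comes from the maximum principle. The only facts quoted from conformal mapping theory
are the existence of $\Phi$, with its boundary values, and Koebe's distortion theorem.

Several of the devices have precedents. Gaussian kernels of the same shape were used by Fefferman, Kenig and
Pipher~\cite{FKP}, and by Kovalev and Onninen~\cite{KO} to extend monotone maps. Estimating the odd part of a
holomorphic function, as in Lemma~\ref{pair}, goes back to Landau and Toeplitz; see~\cite{BMMPR}.
The damping factor in Lemma~\ref{cauchy} is of the kind familiar from Newman's proof of the prime
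number theorem~\cite{Ne}. What we add is the choice of kernel and the resulting derivation of the two bounds.

As in~\cite{Ko12}, the line may be replaced by a bilipschitz image of it. To get the following statement,
extend $f\circ g$ and $g$ by Theorem~\ref{main}, and compose the first extension with the inverse of the second.

\begin{corollary}
Let $g\colon\R\to\C$ be $(L_0,\ell_0)$-bilipschitz and put $C=330L_0/\ell_0$. Every $(L,\ell)$-bilipschitz
embedding $f\colon g(\R)\to\C$ is the restriction of a $(CL,\ell/C)$-bilipschitz automorphism of $\C$.
\end{corollary}

The two quoted results are stated in \S\ref{prelim}. Section~\ref{conf} contains two lemmas on conformal
maps, from which Theorem~\ref{main} is deduced in \S\ref{proof}. Two examples in \S\ref{examples} illustrate the
construction.

\section{Preliminaries}\label{prelim}

Write $\Hp=\{\im z>0\}$ and $\D=\{\abs{w}<1\}$. A map $\Phi\colon\overline{\Hp}\to\C$ is \emph{admissible}
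if it is continuous, injective, holomorphic in $\Hp$, and tends to $\infty$ at $\infty$. Its restriction to $\R$
is denoted by $\phi$.

The first proposition combines the theorems of Jordan, Riemann and Carath\'eodory~\cite[Theorem~2.6]{Po},
applied to the Jordan curve $f(\R)\cup\{\infty\}$ on the sphere.

\begin{proposition}\label{riemann}
Let $f\colon\R\to\C$ be a bilipschitz embedding. Then $\C\setminus f(\R)$ has two components. For each
component $\Omega$ there is an admissible homeomorphism of $\overline{\Hp}$ onto
$\overline{\Omega}=\Omega\cup f(\R)$, and it takes $\R$ onto $f(\R)$.
\end{proposition}

Koebe's distortion theorem~\cite[Theorem~2.5]{Du} says that
$\abs{h'(w)}\le\abs{h'(0)}(1+\abs{w})/(1-\abs{w})^3$ for every injective holomorphic $h\colon\D\to\C$.
We use it in the halfplane.

\begin{proposition}
If $\Phi$ is admissible and $z\in\Hp$, then
\begin{equation}\label{koebe}
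\abs{\Phi'(z)}\le\frac{(1+\abs{z}^2)^2}{(\im z)^3}\,\abs{\Phi'(i)}.
\end{equation}
\end{proposition}

Indeed, with $w=(z-i)/(z+i)$ and $h(w)=\Phi(z)$ we have $(1-\abs{w}^2)\abs{h'(w)}=2\im z\,\abs{\Phi'(z)}$ and
$\frac{1+\abs{w}}{1-\abs{w}}\le 2\frac{1+\abs{w}^2}{1-\abs{w}^2}=\frac{1+\abs{z}^2}{\im z}$.

\section{Two estimates for a conformal map}\label{conf}

In this section $\Phi$ is any admissible map.

\begin{lemma}\label{pair}
Let $-t<m<t$. There is an interval $[a,b]$, containing either $[-t,m]$ or $[m,t]$, such that
\[
\abs{\phi(b)-\phi(a)}\le 16(1+t^2)\abs{\Phi'(i)}.
\]
\end{lemma}

\begin{proof}
Put $T=\sqrt{1+t^2}$ and $h(w)=\Phi\bigl(m+iT\frac{1+w}{1-w}\bigr)$. Since $h$ is injective, the function
\[
\frac{w}{h(w)-h(-w)}
\]
is holomorphic in $\D$, with value $1/(2h'(0))$ at the origin. It is continuous on $\overline{\D}$ and
vanishes at $\pm1$. The maximum principle therefore gives a point $w\ne\pm1$ of the unit circle with
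\[
\abs{h(w)-h(-w)}\le 2\abs{h'(0)}=4T\abs{\Phi'(m+iT)}\le 16T^2\abs{\Phi'(i)}.
\]
The last step is~\eqref{koebe}, as $1+\abs{m+iT}^2\le 2T^2$. The points $\pm w$ correspond to real numbers
$a<m<b$ with $(m-a)(b-m)=T^2>(m+t)(t-m)$. Hence $a<-t$ or $b>t$.
\end{proof}

\begin{lemma}\label{cauchy}
If $\phi$ has locally bounded variation, then for all real $p,q$ with $p^2+q^2=1$
\[
\frac{\pi}{16}\abs{\Phi'(i)}\le\int_\R\frac{(p+qt)^2}{(1+t^2)^3}\,\abs{d\phi(t)}.
\]
\end{lemma}

\begin{proof}
For $R>1$ let $S$ be the upper semicircle from $R$ to $-R$, and let
\[
K(z)=\frac{(p+qz)^2}{(z-i)(z+i)^5}\Bigl(1-\frac{z^2}{R^2}\Bigr)^3.
\]
On $S$ we have $\abs{1-z^2/R^2}=2\im z/R$. This cancels the denominator in~\eqref{koebe}, so
$K\Phi'=O(R^{-3})$ uniformly on $S$. By the residue theorem,
\begin{equation}\label{res}
\int_{-R}^R K\,d\phi+\int_S K\Phi'\,dz=2\pi i\,\frac{(p+qi)^2(1+R^{-2})^3}{(2i)^5}\,\Phi'(i).
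\end{equation}
No boundary regularity of $\Phi'$ is needed here. Integration by parts turns the left side into the contour
integral of $-K'\Phi$, which is continuous up to the contour and has the same residue at $i$ as $K\Phi'$.

As $R\to\infty$, the integral over $S$ tends to $0$ and the modulus of the right side of~\eqref{res} tends to
$\frac{\pi}{16}\abs{\Phi'(i)}$. Since $\abs{K(t)}\le(p+qt)^2/(1+t^2)^3$ on $[-R,R]$, the lemma follows.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}

It is enough to extend $f$, for each component $\Omega$ of $\C\setminus f(\R)$, to a homeomorphism
$F\colon\overline{\Hp}\to\overline{\Omega}$ that is $C^1$ in $\Hp$ and satisfies there
\begin{equation}\label{goal}
\norm{DF}\le 6L,\qquad \norm{(DF)^{-1}}\le 55/\ell.
\end{equation}
Indeed, after one of the two extensions is precomposed with $z\mapsto\bar z$, they fit together into a
homeomorphism $F$ of $\C$. To bound $F$ on a segment, cut the segment at its first and last points on $\R$, if there are any.
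Use~\eqref{def} between these points and integrate~\eqref{goal} over the rest. The same argument, with $f(\R)$
in place of $\R$, bounds $F^{-1}$.

Fix $\Omega$ and take $\Phi$ from Proposition~\ref{riemann}. Then $\psi=f^{-1}\circ\phi$ is a homeomorphism of $\R$.
We may assume it is increasing: otherwise extend $t\mapsto f(-t)$ and precompose the result with $z\mapsto-\bar z$.
Translating the variable of $\Phi$, we also arrange that $\psi(0)=0$.

For $z=x+iy\in\Hp$, let $\mu_z$ be the Stieltjes measure of the function $t\mapsto\psi(x+ty)$. By~\eqref{def},
\begin{equation}\label{bl}
\ell\,\mu_z([a,b])\le\abs{\phi(x+by)-\phi(x+ay)}\le L\,\mu_z([a,b]),\qquad a<b.
\end{equation}
We apply the two lemmas to the admissible map $\zeta\mapsto\Phi(x+y\zeta)$, whose derivative at $i$ is $y\Phi'(z)$.
In Lemma~\ref{pair}, choose $m$ so that it divides $[-t,t]$ into two intervals of equal $\mu_z$-measure. The left
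half of~\eqref{bl} then gives
\begin{equation}\label{upper}
\mu_z([-t,t])\le\frac{32}{\ell}(1+t^2)\,y\abs{\Phi'(z)},\qquad t>0.
\end{equation}
Lemma~\ref{cauchy} and the right half of~\eqref{bl} give
\begin{equation}\label{lower}
\int_\R\frac{(p+qt)^2}{(1+t^2)^3}\,d\mu_z(t)\ge\frac{\pi}{16L}\,y\abs{\Phi'(z)},\qquad p^2+q^2=1.
\end{equation}

Taking $z=i$ in~\eqref{upper} shows that $\psi(t)=O(t^2)$ as $t\to\pm\infty$. So the formula
\begin{equation}\label{ext}
\Psi(x+iy)=c\int_\R\psi(x+ty)\,k(t)\,dt,\qquad k(t)=\frac{1+it}{(1+t^2)^3},\quad c=\frac{8}{3\pi},
\end{equation}
defines a continuous function on $\overline{\Hp}$. It equals $\psi$ on $\R$, because $c\int_\R k=1$.
Pairing $t$ with $-t$ shows that $\im\Psi>0$ in $\Hp$.

For $y>0$ we have $\Psi=\frac{c}{y}\int_\R\psi(s)\,k(\frac{s-x}{y})\,ds$. The functions $k$, $k'$ and $(tk)'$ are
$O(\abs{t}^{-5})$, so we may differentiate under the integral sign and then integrate by parts.
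Thus $\Psi$ is $C^1$ in $\Hp$, with $\Psi_x=\frac cy\int k\,d\mu_z$ and $\Psi_y=\frac cy\int tk\,d\mu_z$. In matrix form,
\[
D\Psi(z)=\frac cy\int_\R\begin{pmatrix}1&t\\ t&t^2\end{pmatrix}\frac{d\mu_z(t)}{(1+t^2)^3}.
\]
This matrix is symmetric, and~\eqref{lower} says precisely that its eigenvalues are at least $\abs{\Phi'(z)}/(6L)$.
Being positive, they are at most the trace. By Fubini's theorem and~\eqref{upper},
\[
\begin{split}
\tr D\Psi(z)&=\frac cy\int_\R\frac{d\mu_z(t)}{(1+t^2)^2}
=\frac cy\int_0^\infty\frac{4t\,\mu_z([-t,t])}{(1+t^2)^3}\,dt\\
&\le\frac{32c}{\ell}\abs{\Phi'(z)}\int_0^\infty\frac{4t\,dt}{(1+t^2)^2}=\frac{512}{3\pi\ell}\abs{\Phi'(z)}.
\end{split}
\]
Since $512/(3\pi)<55$, we have proved
\begin{equation}\label{eig}
\norm{D\Psi(z)^{-1}}\le\frac{6L}{\abs{\Phi'(z)}},\qquad \norm{D\Psi(z)}\le\frac{55}{\ell}\abs{\Phi'(z)}.
\end{equation}

It remains to see that $\Psi$ is a homeomorphism of $\overline{\Hp}$. Its derivative is positive definite on the
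convex set $\Hp$, so $\Psi$ is injective and open there, and hence injective on $\overline{\Hp}$. Next,
\[
\re\bigl(\bar z\,\Psi(z)\bigr)=c\int_\R\frac{(x+ty)\,\psi(x+ty)}{(1+t^2)^3}\,dt.
\]
The integrand is nonnegative, and $\abs{x+ty}\ge\abs{z}$ on at least one of the rays $t\ge1$, $t\le-1$. Therefore
$\abs{\Psi(z)}$ is at least a positive constant times $\min(\psi(\abs{z}),-\psi(-\abs{z}))$, which tends to $\infty$ with $z$.
Consequently $\Psi$ is a closed map. The set $\Psi(\Hp)=\Hp\cap\Psi(\overline{\Hp})$ is thus both open and closed
in $\Hp$, so it is all of $\Hp$, and $\Psi$ is a homeomorphism.

The map $F=\Phi\circ\Psi^{-1}$ agrees with $\phi\circ\psi^{-1}=f$ on $\R$, and the chain rule
turns~\eqref{eig} into~\eqref{goal}. \qed

\section{Examples}\label{examples}

The factors in Theorem~\ref{main} cannot both be replaced by $1$; see~\cite[\S5]{Ko12}. We do not know
their best values. For the present construction, the factor $6$ is at most twice too large.

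\begin{example}
If $f(t)=t$ and $\Omega=\Hp$, we may take $\Phi(z)=z$. Then~\eqref{ext} gives $\Psi(x+iy)=x+iy/3$, so
$F(x+iy)=x+3iy$, while $L=1$.
\end{example}

The second example shows that the exponent of $t$ in~\eqref{upper}, which the decay of $k$ has to offset,
cannot be lowered.

\begin{example}
For $1<\alpha<2$ let $f(t)=t$ when $t\ge0$ and $f(t)=\abs{t}e^{i\pi\alpha}$ when $t<0$. This embedding is
$(1,\sin\frac{\pi\alpha}{2})$-bilipschitz. For the sector $0<\arg z<\pi\alpha$ we may take $\Phi(z)=z^\alpha$.
Then $\psi(t)=\abs{t}^\alpha\sgn t$ and $\mu_i([-t,t])=2t^\alpha$.
\end{example}

\end{document}
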